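\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hg}{\mathfrak{H}_g}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
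\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}

\title{Points of Small Degree on Generic Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Silverberg, the generic principally polarized abelian variety of dimension \(g\) with level-\(\ell\) structure has no rational points other than its \(\ell\)-torsion points. We prove that it acquires no further point over any field extension of degree at most \((g-1)(g-2)/2\), whatever the ramification of the extension. Thus the Franchetta property of the universal abelian variety extends from sections to rational multisections of any fixed degree, once \(g\) is large. The bound is optimal for \(g=3\) and even \(\ell\).

The proof rests on a lower bound for the rank of quadratic relations among sections. As a second application, we show that on a very general principally polarized abelian variety, every quadratic relation in the Chow ring among independent algebraically trivial divisors involves at least \((g-1)(g-2)/2\) of them. The case of one divisor is a recent theorem of Voisin.
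\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}
The Franchetta problem asks for the rational points of an abelian variety defined over the function field of a moduli space. Its basic case is the following result, which was conjectured by Shioda after his work on elliptic modular surfaces \cite{Shi72} and proved by Silverberg \cite{Sil85}.

\smallskip
\noindent\textbf{Theorem.}
\emph{Let \(\ell\ge3\), let \(K\) be the function field over \(\C\) of the moduli space of \(g\)-dimensional principally polarized abelian varieties with symplectic level-\(\ell\) structure, and let \(A/K\) be the generic abelian variety. Then \(A(K)=A[\ell]\).}
\smallskip

Mok--To \cite{MT93} proved finiteness of the Mordell--Weil group for general Kuga families without fixed part. Fringuelli--Pirisi \cite{FP19} described the Picard group of \(A\), in analogy with the Franchetta conjecture for the generic curve \cite{Mes87}.

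It is natural to ask how far one must enlarge \(K\) before a new point appears. Define
\[
d(g,\ell)\coloneqq\min\bigl\{\,[L:K]\ \bigm|\ A(L)\text{ contains a point of infinite order}\,\bigr\}.
\]
This is the least degree of a non-torsion rational multisection of the universal abelian variety. Silverberg's theorem says that \(d(g,\ell)\ge2\). The problem considered here is whether \(d(g,\ell)\) tends to infinity with \(g\), uniformly in \(\ell\). The difficulty is that the covers of a given degree have arbitrary branch divisors, so that their fundamental groups and cohomology groups are not under control.

For Jacobians, the case of degree two was raised by Pirola. Voisin \cite{Voi26} answered his question by classifying the rational sections of the Kummer fibration over \(\mathcal M_4\). She also records the conjecture of Farkas and Pirola that this fibration has no nonzero rational section over \(\mathcal M_g\) for \(g\ge5\). In the same paper she proves that, on a very general abelian variety of dimension \(g\ge4\), a divisor \(D\in\Pic^0\) with \(D^2=0\) in the Chow ring is torsion. Combined with Borel's vanishing theorem, her method excludes non-torsion quadratic points on \(A\) for \(g\ge4\). We know of no earlier lower bound for \(d(g,\ell)\) that grows with \(g\). The linear lower bounds of Voisin \cite{Voi18} and Martin \cite{Mar20} for the gonality of curves on very general abelian varieties concern points that move in a pencil, and they do not exclude isolated points of small degree.

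\subsection{Our contribution}
Throughout this paper, \(g\ge3\), \(\ell\ge3\), and
\[
n\coloneqq\frac{(g-1)(g-2)}{2}.
\]
Our main result answers the problem above affirmatively, with a quadratic bound.

\begin{maintheorem}[=Theorem~\ref{thm:main}]\label{thm:A}
If \(L/K\) is a field extension of degree at most \(n\), then \(A(L)=A[\ell]\). In particular,
\[
d(g,\ell)\ge\frac{(g-1)(g-2)}{2}+1 .
\]
\end{maintheorem}

Equality holds for \(g=3\) and even \(\ell\). For \(g\ge4\) we do not determine \(d(g,\ell)\), and the elementary upper bound \(4^g g!\) is much larger than our lower bound; see Subsection~\ref{subsec:upper}. Theorem~\ref{thm:A} is deduced from a statement about Galois representations, which also applies to extensions of large degree.

\begin{maintheorem}[=Theorem~\ref{thm:galois}]\label{thm:B}
Every nonzero \(\Gal(\overline K/K)\)-stable subspace of \(A(\overline K)\otimes_\Z\R\) has dimension at least \(n\).
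\end{maintheorem}

The same method extends Voisin's theorem from one divisor to quadratically many.

\begin{maintheorem}[=Theorem~\ref{thm:chow}]\label{thm:C}
Let \(X\) be a very general complex principally polarized abelian variety of dimension \(g\), and let \(E\subseteq\Pic^0(X)\otimes_\Z\Q\) be a subspace of dimension less than \(n\). Then the intersection product
\[
\Sym^2E\longrightarrow\CH^2(X)\otimes_\Z\Q
\]
is injective.
\end{maintheorem}

The proof of Theorem~\ref{thm:B} has three parts.

\smallskip
\noindent\textbf{From a point to a quadratic relation.}
The Galois conjugates \(z_i\) of a point define an invariant tensor \(\sum_i z_i\otimes z_i\). Its cohomology class descends to the moduli space, where Borel's theorem forces the primitive part to vanish (Proposition~\ref{prop:trace}). The idea of removing the unknown cover by passing to a quadratic expression is taken from \cite{Voi26}, where it is applied to bisections.

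\smallskip
\noindent\textbf{From a quadratic relation to a differential equation.}
Fix the periods of two holomorphic \(1\)-forms. This cuts out an \(n\)-dimensional leaf in Siegel space, and the tensor defines a holomorphic \(2\)-form on the leaf. We show that this form is zero (Proposition~\ref{prop:vanishing}). Here we use the density of abelian varieties with a quotient of given dimension, a technique of Pirola \cite{Pir89,Pir95} that was developed in \cite{Voi18,Mar20}. The \(2\)-forms are of the kind introduced by Mumford \cite{Mum68}.

\smallskip
\noindent\textbf{Independence of abelian logarithms.}
Gao's mixed Ax--Schanuel theorem \cite{Gao20} implies that any \(n\) formally independent abelian logarithms are independent functions on a very general leaf (Proposition~\ref{prop:independence}). This is incompatible with the differential equation when the tensor has rank less than \(n\). Theorems of Ax--Schanuel type were applied to the rank of the Betti map in \cite{ACZ20,Gao20}, and to the equation \(D^2=0\) in \cite{Voi26}, where that step is credited to Baldi. The new point is to apply them to many sections at once along the leaves.

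\subsection{Structure of this paper}
Section~\ref{sec:preliminaries} introduces the cohomology classes of sections and states the theorems of Borel and Gao. Section~\ref{sec:leaves} proves the vanishing of the \(2\)-forms, and Section~\ref{sec:independence} proves the independence statement. Section~\ref{sec:relations} combines the two and proves Theorem~\ref{thm:C}. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:main}.

\subsection{Notations and conventions}
Varieties are irreducible and, unless stated otherwise, defined over \(\C\). Cohomology is singular cohomology. For a vector space \(E\) over \(\Q\) or \(\R\), we identify \(\Sym^2E\) with the space of symmetric tensors in \(E\otimes E\). A tensor \(q\in\Sym^2E\) has \emph{rank} \(\rho\) if
\[
q=\sum_{a,b=1}^{\rho}q_{ab}\,e_a\otimes e_b
\]
with linearly independent \(e_1,\dots,e_\rho\in E\) and an invertible symmetric matrix \((q_{ab})\). Elements of \(\C^g\) are columns, and elements of \((\C^g)^*\) are rows.

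\section{Preliminaries}\label{sec:preliminaries}
This section sets up the universal family and records the two external theorems on which the proofs depend.

\subsection{The universal abelian variety}\label{subsec:universal}
Let \(\Hg\) be the Siegel upper half-space, and let \(\Gamma(\ell)\subseteq\Sp_{2g}(\Z)\) be the principal congruence subgroup of level \(\ell\). This group is torsion-free, so
\[
S\coloneqq\Gamma(\ell)\backslash\Hg
\]
is a smooth variety and a classifying space for \(\Gamma(\ell)\). Let \(\pi\colon\cA\to S\) be the universal abelian scheme. Then \(K=\C(S)\), and \(A\) is the generic fiber of \(\pi\). The fiber over the image of \(\tau\in\Hg\) is
\[
A_\tau=\C^g/(\Z^g+\tau\Z^g).
\]
A row \(w\in(\C^g)^*\) defines a holomorphic \(1\)-form on \(A_\tau\) with periods \((w,w\tau)\). In this way we identify \(H^0(A_\tau,\Omega^1)\) with \((\C^g)^*\).

Let \(\bH\) be the local system on \(S\) with fibers \(H_1(A_\tau,\R)\). We use the same symbol for its pullbacks. The polarization defines a flat section \(\theta\) of \(\bigwedge^2\bH\), and
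\begin{equation}\label{eq:primitive}
\textstyle\bigwedge^2\bH=\R\theta\oplus\mathbf P,
\end{equation}
where \(\mathbf P\) comes from a nontrivial irreducible algebraic representation of \(\Sp_{2g}\). By Riemann's first bilinear relation,
\begin{equation}\label{eq:riemann}
\langle\omega_1\wedge\omega_2,\theta\rangle=0
\qquad\text{for all }\omega_1,\omega_2\in H^0(A_\tau,\Omega^1).
\end{equation}

\subsection{Cohomology classes of sections}\label{subsec:classes}
Let \(B\to S\) be a morphism from a smooth variety, and let \(z\in\cA(B)\) be a section of \(\cA_B\coloneqq\cA\times_SB\). Locally on \(B\), the section \(z\) lifts to a \(C^\infty\) section \(\beta(z)\) of the flat bundle associated with \(\bH\). Two lifts differ by a flat integral section. Hence \(d\beta(z)\) is a globally defined closed \(1\)-form with values in \(\bH\).

\begin{defi}\label{def:class}
We write \([z]\in H^1(B,\bH)\) for the class of \(d\beta(z)\), and we extend \(z\mapsto[z]\) linearly to \(\cA(B)\otimes\R\). For \(q=\sum q_{ab}\,z_a\otimes z_b\) in \(\Sym^2(\cA(B)\otimes\R)\), set
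\[
\cl(q)\coloneqq\sum_{a,b}q_{ab}\,[z_a]\wedge[z_b]\in H^2\bigl(B,\textstyle\bigwedge^2\bH\bigr).
\]
We call \(q\) a \emph{quadratic relation} if the component of \(\cl(q)\) in \(H^2(B,\mathbf P)\) is zero, that is, if \(\cl(q)\in H^2(B,\R)\,\theta\).
\end{defi}

These classes commute with pullback. Through the principal polarization, a section \(z\) corresponds to a divisor class \(D_z\) on \(\cA_B\), namely the pullback of the Poincar\'e bundle along \((z,\mathrm{id})\).

\begin{lemma}\label{lem:chow-to-class}
Let \(z_1,\dots,z_r\in\cA(B)\), and let \((q_{ab})\) be a rational symmetric matrix. If \(\sum q_{ab}D_{z_a}\cdot D_{z_b}=0\) in \(\CH^2(\cA_B)\otimes\Q\), then \(q=\sum q_{ab}\,z_a\otimes z_b\) is a quadratic relation.
\end{lemma}

\begin{proof}
The Leray spectral sequence of \(\cA_B\to B\) with real coefficients is multiplicative and degenerates at \(E_2\). The polarization identifies \(R^i\pi_*\R\) with \(\bigwedge^i\bH\). Up to sign, the first Chern class of the Poincar\'e bundle is represented by \(\langle d\beta_1\wedge d\beta_2\rangle\), where \(\beta_1,\beta_2\) are the real coordinates on the two factors and the bracket is the symplectic pairing. Therefore \(c_1(D_z)\) lies in the first step of the Leray filtration, and its image in \(H^1(B,\bH)\) is \([z]\), up to a sign independent of \(z\). It follows that the class of \(\sum q_{ab}D_{z_a}\cdot D_{z_b}\) lies in the second step and has image \(\pm\cl(q)\) in \(H^2(B,\bigwedge^2\bH)\). Hence \(\cl(q)=0\).
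\end{proof}

\subsection{Borel's vanishing theorem}
The following theorem is due to Borel \cite{Bor81}. For the explicit range, see \cite[Thm.~3.2]{Hai97} and \cite{Tsh19}.

\begin{thm}\label{thm:borel}
Let \(\Gamma\subseteq\Sp_{2g}(\Z)\) be a subgroup of finite index, and let \(V\) be a nontrivial irreducible algebraic representation of \(\Sp_{2g}(\R)\). Then \(H^k(\Gamma,V)=0\) for \(k<g\).
\end{thm}

Since \(g\ge3\), this gives
\begin{equation}\label{eq:borel}
H^2(S,\mathbf P)=0.
\end{equation}

\subsection{The mixed Ax--Schanuel theorem}
For \(r\ge1\), let \(\cA^r\) be the \(r\)-fold fiber power of \(\cA\) over \(S\), and let
\[
u\colon\Hg\times(\C^g)^r\longrightarrow\cA^r
\]
be its uniformization. The source of \(u\) is an open subset of a complex vector space. A closed subvariety of \(\cA^r\) is \emph{bi-algebraic} if the analytic components of its preimage under \(u\) are algebraic.

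\begin{thm}[Gao]\label{thm:gao}
The following hold.
\begin{enumerate}
\item Let \(Y\) be the intersection of \(\Hg\times(\C^g)^r\) with an affine subspace, let \(V\subseteq\cA^r\) be a closed subvariety, and let \(Z\) be an irreducible analytic component of \(Y\cap u^{-1}(V)\). Then \(u(Z)\) is contained in a bi-algebraic subvariety \(P\subseteq\cA^r\) with
\[
\dim P\le\dim Y+\dim V-\dim Z.
\]
\item The image in \(S\) of a bi-algebraic subvariety \(P\subseteq\cA^r\) is weakly special. Up to a finite cover of this image, \(P\) is the translate of an abelian subscheme by a torsion section and by a constant section of the isotrivial part.
\end{enumerate}
\end{thm}

Assertion (i) follows by applying \cite[Thm.~1.1]{Gao20} to the graph of \(u|_Z\). That theorem is proved for all mixed Shimura varieties of Kuga type, and \(\cA^r\) is one of them. Assertion (ii) combines \cite[Cor.~8.3]{Gao17a} and \cite[Prop.~1.1]{Gao17b}. We use it in the following form.

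\begin{lemma}\label{lem:bialgebraic}
Let \(s\in S\) be Hodge generic, and let \(x_1,\dots,x_r\) be \(\Z\)-linearly independent points of the fiber \(\cA_s\). Let \(P\subseteq\cA^r\) be a bi-algebraic subvariety that contains \((x_1,\dots,x_r)\) and is not contained in a fiber over \(S\). Then \(P=\cA^r\).
\end{lemma}

\begin{proof}
A weakly special subvariety of \(S\) through a Hodge generic point is the image of an orbit of a normal subgroup of \(\Sp_{2g}\); see \cite[Sec.~4]{Moo98}. Since \(\Sp_{2g}\) is almost simple, Theorem~\ref{thm:gao}(ii) shows that \(P\) maps onto \(S\). The geometric generic fiber of \(\cA\) has endomorphism ring \(\Z\) and is not isotrivial. Hence \(\cA^r\) has no isotrivial part, and each of its proper abelian subschemes lies in the kernel of a map \((y_j)\mapsto\sum m_jy_j\) with \(0\ne(m_j)\in\Z^r\). If \(P\ne\cA^r\), then \(P\) also lies in such a kernel, after multiplying \((m_j)\) by the order of the torsion section. This contradicts the independence of the \(x_j\).
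\end{proof}

\section{Two-forms on isoperiodic leaves}\label{sec:leaves}
In this section, we turn a quadratic relation into a differential equation for the logarithms of the sections involved.

\subsection{Isoperiodic leaves}
\begin{defi}\label{def:leaf}
Let \(W\subseteq(\C^g)^*\) be a two-dimensional subspace. Let \(T_W\) be the space of complex symmetric \(g\times g\) matrices \(Q\) such that \(wQ=0\) for all \(w\in W\). For \(\tau_0\in\Hg\), the \emph{leaf} of \((\tau_0,W)\) is
\[
\Lambda(\tau_0,W)\coloneqq(\tau_0+T_W)\cap\Hg .
\]
We call the pair \((\tau_0,W)\) \emph{rational} if the subspace \(W\oplus\overline W\) of \(H^1(A_{\tau_0},\C)\) is defined over \(\Q\).
\end{defi}

The space \(T_W\) is the symmetric square of the annihilator of \(W\) in \(\C^g\). Hence every leaf has dimension \(n\). Along \(\Lambda(\tau_0,W)\), the periods \((w,w\tau)\) of every form \(w\in W\) are constant.

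\begin{lemma}\label{lem:density}
The rational pairs are dense in \(\Hg\times\mathrm{Gr}(2,g)\).
\end{lemma}

\begin{proof}
Regard a pair as a polarized complex structure on \(\R^{2g}\) together with a plane of forms of type \((1,0)\). The group \(\Sp_{2g}(\R)\) acts on such pairs. It is transitive on \(\Hg\), and the stabilizer \(\mathrm U(g)\) of a point is transitive on the planes. So the action on pairs is transitive. The set of rational pairs is stable under the dense subgroup \(\Sp_{2g}(\Q)\), and it is nonempty because it contains a pair coming from a product with an abelian surface.
\end{proof}

\begin{lemma}\label{lem:rational-leaf}
Let \((\tau_0,W)\) be a rational pair. Then there exist a smooth variety \(Y_0\) with universal cover \(\Lambda(\tau_0,W)\), a morphism \(Y_0\to S\) induced by the inclusion of the leaf in \(\Hg\), an abelian surface \(J\), and a surjective homomorphism
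\[
\varphi\colon\cA_{Y_0}\longrightarrow J\times Y_0,
\]
such that the forms in \(W\) are the pullbacks of fixed holomorphic \(1\)-forms on \(J\).
\end{lemma}

\begin{proof}
Let \(H''\subseteq H_1(A_{\tau_0},\Q)\) be the annihilator of \(W\oplus\overline W\). It is a sub-Hodge structure, so it is the rational homology of an abelian subvariety. Let \(J\) be the quotient of \(A_{\tau_0}\) by this subvariety, and let \(H'\) be the symplectic complement of \(H''\).

A point \(\tau\) lies on the leaf exactly when the cohomology classes defined by \(W\) at \(\tau_0\) are of type \((1,0)\) at \(\tau\). Equivalently, \(H'\oplus H''\) is a decomposition of Hodge structures at \(\tau\), and the structure on \(H'\) is the same as at \(\tau_0\). Thus the leaf is the Siegel space of \(H''\).

The elements of \(\Gamma(\ell)\) that act trivially on \(H'\) form a torsion-free arithmetic subgroup of \(\Sp(H'')\). Let \(Y_0\) be the quotient of the leaf by this subgroup. By the theorems of Baily--Borel and Borel \cite{BB66,Bor72}, it is a smooth variety and its map to \(S\) is algebraic. The projection \(H_1(A_{\tau_0},\Z)\to H_1(J,\Z)\) defines a morphism of variations of Hodge structure on \(Y_0\). This morphism comes from a homomorphism of abelian schemes \cite[4.4.3]{Del71}, which is the required \(\varphi\).
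\end{proof}

\subsection{The vanishing statement}
\begin{notation}\label{not:local}
Let \(B\to S\) be an \'etale morphism from a variety, and let \(z_1,\dots,z_r\in\cA(B)\) be \(\Z\)-linearly independent. Choose a small ball \(\Delta\subseteq\Hg\) and identify it, over \(S\), with an open subset of \(B\). Choose holomorphic lifts
\[
\tilde z_j\colon\Delta\longrightarrow\C^g
\]
of the sections \(z_j\). For \(e=\sum c_jz_j\) with \(c_j\in\R\), set \(\tilde e\coloneqq\sum c_j\tilde z_j\). For a real symmetric tensor \(q=\sum q_{ab}\,z_a\otimes z_b\) and rows \(w_1,w_2\in(\C^g)^*\), define a holomorphic \(2\)-form on \(\Delta\) by
\begin{equation}\label{eq:sigma}
\sigma_q(w_1,w_2)\coloneqq\sum_{a,b}q_{ab}\;d(w_1\tilde z_a)\wedge d(w_2\tilde z_b).
\end{equation}
By bilinearity, the same formula holds for any expression of \(q\) in terms of real combinations of the \(z_j\).
\end{notation}

\begin{prop}\label{prop:vanishing}
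Assume that \(q\) is a quadratic relation. Let \(w_1,w_2\) be a basis of a plane \(W\subseteq(\C^g)^*\). Then, at every point of \(\Delta\),
\[
\sigma_q(w_1,w_2)(Q,Q')=0\qquad\text{for all }Q,Q'\in T_W.
\]
\end{prop}

\begin{proof}
The spaces \(T_W\) form a vector bundle on \(\mathrm{Gr}(2,g)\), and \eqref{eq:sigma} depends continuously on the point of \(\Delta\) and on \(w_1,w_2\). By Lemma~\ref{lem:density}, it suffices to prove the assertion at a point \(\tau_0\in\Delta\) for which \((\tau_0,W)\) is rational.

\smallskip
\noindent\textbf{Step (i).}
We identify the restriction of \(\sigma_q(w_1,w_2)\) to the leaf with a global algebraic form. Take \(Y_0\), \(J\) and \(\varphi\) from Lemma~\ref{lem:rational-leaf}, and let \(\omega_1,\omega_2\) be the forms on \(J\) that pull back to \(w_1,w_2\). Let \(Y\) be the connected component of \(Y_0\times_SB\) containing the point defined by \(\tau_0\). Since \(Y\to Y_0\) is \'etale, \(Y\) is a smooth variety, and near this point it is identified with the leaf. Each section \(z_a\) gives a morphism
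\[
f_a\coloneqq\varphi\circ z_a\colon Y\longrightarrow J .
\]
Near \(\tau_0\) we have \(f_a^*\omega_i=d(w_i\tilde z_a)\) on the leaf. Therefore the restriction of \(\sigma_q(w_1,w_2)\) to the leaf agrees there with
\[
\sigma\coloneqq\sum_{a,b}q_{ab}\;f_a^*\omega_1\wedge f_b^*\omega_2 .
\]

\smallskip
\noindent\textbf{Step (ii).}
We show that \(\sigma\) is exact on \(Y\). The classes of \(\omega_1\) and \(\omega_2\) define flat sections of \(\bH^*\otimes\C\) on \(Y\), and
\[
f_a^*\omega_i=\langle\omega_i,d\beta(z_a)\rangle .
\]
Since \((q_{ab})\) is symmetric, it follows that
\[
\Bigl\langle\omega_1\wedge\omega_2,\ \sum_{a,b}q_{ab}\,d\beta(z_a)\wedge d\beta(z_b)\Bigr\rangle
=\sum_{a,b}q_{ab}\bigl(f_a^*\omega_1\wedge f_b^*\omega_2-f_a^*\omega_2\wedge f_b^*\omega_1\bigr)
=2\sigma .
\]
Thus \(2[\sigma]=\langle\omega_1\wedge\omega_2,\cl(q)|_Y\rangle\) in \(H^2(Y,\C)\). By assumption, \(\cl(q)\) lies in \(H^2(B,\R)\,\theta\). Hence \eqref{eq:riemann} gives \([\sigma]=0\).

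\smallskip
\noindent\textbf{Step (iii).}
Let \(\overline Y\) be a smooth compactification of \(Y\). A rational map from a smooth variety to an abelian variety is a morphism, so each \(f_a\) extends to \(\overline Y\). Hence \(\sigma\in H^0(\overline Y,\Omega^2)\). The map \(H^0(\overline Y,\Omega^2)\to H^2(Y,\C)\) is injective by \cite[Cor.~3.2.13]{Del71}. Step~(ii) now gives \(\sigma=0\). Since \(T_W\) is the tangent space of the leaf at \(\tau_0\), this proves the proposition.
\end{proof}

\section{Independence of abelian logarithms along a leaf}\label{sec:independence}
Keep Notation~\ref{not:local}, and fix a plane \(W\) with basis \(w_1,w_2\). We show that the \(2r\) functions \(w_i\tilde z_j\) are as independent along a very general leaf as its dimension allows.

\begin{prop}\label{prop:independence}
Let \(1\le m\le n\), and let \(\lambda_1,\dots,\lambda_m\) be linearly independent linear forms on \((\C^2)^r\). Define \(h\colon\Delta\to\C^m\) by
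\[
h_k\coloneqq\lambda_k\bigl((w_1\tilde z_j,\,w_2\tilde z_j)_{1\le j\le r}\bigr),\qquad 1\le k\le m .
\]
Then there is a point of \(\Delta\) at which \(dh\) maps \(T_W\) onto \(\C^m\).
\end{prop}

\begin{proof}
\noindent\textbf{Step (i).}
We choose a leaf. For \(0\ne(m_j)\in\Z^r\), the section \(\sum m_jz_j\) is nonzero, so it vanishes on a proper closed subset of \(B\). The points that are not Hodge generic also lie in a countable union of proper closed subsets. By Baire's theorem, there is a Hodge generic point \(\tau_0\in\Delta\) such that \(z_1(\tau_0),\dots,z_r(\tau_0)\) are \(\Z\)-linearly independent in \(A_{\tau_0}\). Set \(\Lambda\coloneqq\Lambda(\tau_0,W)\).

Suppose that the proposition is false. Then \(h\) has rank at most \(m-1\) everywhere on the connected \(n\)-dimensional manifold \(\Lambda\cap\Delta\). By upper semicontinuity of fiber dimension, its fiber through \(\tau_0\) contains an irreducible analytic germ \(F\) at \(\tau_0\) with
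\begin{equation}\label{eq:fiber}
\dim F\ge n-m+1\ge1 .
\end{equation}

\smallskip
\noindent\textbf{Step (ii).}
We apply Theorem~\ref{thm:gao}(i). Let \(Y\subseteq\Hg\times(\C^g)^r\) be the set of points \((\tau,x_1,\dots,x_r)\) satisfying
\[
\tau\in\Lambda,\qquad
\lambda_k\bigl((w_1x_j,\,w_2x_j)_j\bigr)=h_k(\tau_0)\quad\text{for }1\le k\le m .
\]
All these conditions are affine. The last \(m\) of them are independent, because \((w_1,w_2)\colon\C^g\to\C^2\) is surjective. Hence
\[
\dim Y=n+gr-m .
\]
Let \(V\subseteq\cA^r\) be the Zariski closure of the image of \((z_1,\dots,z_r)\colon B\to\cA^r\). Then \(\dim V=\dim S\). The graph of \((\tilde z_1,\dots,\tilde z_r)\) over \(F\) lies in \(Y\cap u^{-1}(V)\). Let \(Z\) be an irreducible component of this intersection that contains the graph. By \eqref{eq:fiber} and Theorem~\ref{thm:gao}(i), the set \(u(Z)\) lies in a bi-algebraic subvariety \(P\) with
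\[
\dim P\le(n+gr-m)+\dim S-(n-m+1)=\dim\cA^r-1 .
\]

\smallskip
\noindent\textbf{Step (iii).}
The variety \(P\) contains \((z_1(\tau_0),\dots,z_r(\tau_0))\). It is not contained in a fiber over \(S\), because \(\dim F\ge1\). By the choice of \(\tau_0\), Lemma~\ref{lem:bialgebraic} gives \(P=\cA^r\). This contradicts Step~(ii).
\end{proof}

\section{Quadratic relations}\label{sec:relations}
This section bounds the rank of a quadratic relation from below and applies the bound to Chow rings.

\subsection{The rank of a quadratic relation}
\begin{prop}\label{prop:rank}
Let \(B\to S\) be an \'etale morphism from a variety. Every nonzero quadratic relation \(q\in\Sym^2(\cA(B)\otimes\R)\) has rank at least \(n\).
\end{prop}

\begin{proof}
Let \(\rho\ge1\) be the rank of \(q\), and write \(q=\sum_{a,b=1}^\rho q_{ab}\,e_a\otimes e_b\) with \(e_1,\dots,e_\rho\) linearly independent and \((q_{ab})\) invertible. Choose \(\Z\)-linearly independent sections \(z_1,\dots,z_r\) whose real span contains the \(e_a\), and use Notation~\ref{not:local}. Fix a plane \(W\) with basis \(w_1,w_2\), and set
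\[
\xi_a\coloneqq w_1\tilde e_a,\qquad \eta_a\coloneqq w_2\tilde e_a,\qquad 1\le a\le\rho .
\]

Suppose that \(\rho+1\le n\). The functions \(\xi_1,\dots,\xi_\rho,\eta_1\) are obtained from \((w_1\tilde z_j,w_2\tilde z_j)_j\) by applying \(\rho+1\) linearly independent linear forms. By Proposition~\ref{prop:independence}, there is a point of \(\Delta\) at which
\[
d\xi_1,\ \dots,\ d\xi_\rho,\ d\eta_1
\]
are linearly independent on \(T_W\). At this point, choose \(Q\in T_W\) with \(d\xi_a(Q)=0\) for all \(a\) and \(d\eta_1(Q)=1\). Proposition~\ref{prop:vanishing} gives, for every \(Q'\in T_W\),
\[
0=\sigma_q(w_1,w_2)(Q',Q)
=\sum_{a=1}^{\rho}\Bigl(\sum_{b=1}^{\rho}q_{ab}\,d\eta_b(Q)\Bigr)\,d\xi_a(Q').
\]
Since the \(d\xi_a\) are independent on \(T_W\), the matrix \((q_{ab})\) annihilates the vector \((d\eta_b(Q))_b\). This vector is nonzero and the matrix is invertible, which is a contradiction. Hence \(\rho\ge n\).
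\end{proof}

\subsection{Products of divisors on very general abelian varieties}
The family \(\cA\to S\) is defined over \(\overline\Q\). In the next theorem, \emph{very general} means that the moduli point lies on no proper closed subvariety defined over \(\overline\Q\).

\begin{thm}\label{thm:chow}
Let \(X\) be a very general complex principally polarized abelian variety of dimension \(g\), and let \(E\subseteq\Pic^0(X)\otimes\Q\) be a subspace of dimension less than \(n\). Then \(\Sym^2E\to\CH^2(X)\otimes\Q\) is injective.
\end{thm}

\begin{proof}
Let \(D_1,\dots,D_r\in\Pic^0(X)\) give a basis of \(E\), and suppose that \(\sum q_{ab}D_a\cdot D_b=0\) in \(\CH^2(X)\otimes\Q\) for a nonzero rational symmetric matrix \((q_{ab})\). Choose a level-\(\ell\) structure on \(X\). All these data, including a rational equivalence that realizes the relation, are defined over a finitely generated \(\overline\Q\)-subalgebra of \(\C\). Its spectrum dominates the moduli space, because \(X\) is very general.

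After localizing this algebra and extending scalars to \(\C\), we obtain a smooth morphism \(B'\to S\), sections \(z_1,\dots,z_r\in\cA(B')\) with
\[
\sum_{a,b}q_{ab}\,D_{z_a}\cdot D_{z_b}=0\quad\text{in }\CH^2(\cA_{B'})\otimes\Q,
\]
and a point \(t\in B'\) whose fiber is \((X,D_1,\dots,D_r)\). Choose a locally closed subvariety \(B\subseteq B'\) that contains \(t\) and is \'etale over \(S\). The restrictions of the \(z_a\) to \(B\) are \(\Z\)-linearly independent, because their values at \(t\) are. By Lemma~\ref{lem:chow-to-class}, the tensor \(\sum q_{ab}\,z_a\otimes z_b\) is a nonzero quadratic relation on \(B\) of rank at most \(r<n\). This contradicts Proposition~\ref{prop:rank}.
\end{proof}

\section{Galois modules and the main theorem}\label{sec:main}
We now construct a quadratic relation from an arbitrary algebraic point of \(A\), and deduce the main theorem.

\subsection{Traces}
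\begin{prop}\label{prop:trace}
Let \(M/K\) be a finite Galois extension with group \(G\), and let \(e\in A(M)\otimes\R\). Then there is a variety \(B\), \'etale over \(S\) and with function field \(M\), such that
\[
q\coloneqq\sum_{\gamma\in G}\gamma e\otimes\gamma e
\]
is a quadratic relation in \(\Sym^2(\cA(B)\otimes\R)\).
\end{prop}

\begin{proof}
Write \(e\) as a real combination of finitely many points of \(A(M)\). These points define rational maps from the normalization of \(S\) in \(M\) to \(\cA\). Resolving the singularities and the indeterminacies, we obtain a smooth variety \(S'\) with function field \(M\) and a proper generically finite morphism \(\psi\colon S'\to S\) such that \(e\in\cA(S')\otimes\R\). Set
\[
\alpha\coloneqq[e]\wedge[e]\in H^2\bigl(S',\textstyle\bigwedge^2\bH\bigr).
\]
Since \(\psi\) is a proper map between complex manifolds of the same dimension, Poincar\'e duality with local coefficients gives a pushforward
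\[
\psi_*\alpha\in H^2\bigl(S,\textstyle\bigwedge^2\bH\bigr),
\]
which commutes with restriction to open subsets of \(S\). By \eqref{eq:primitive} and \eqref{eq:borel}, we have \(\psi_*\alpha\in H^2(S,\R)\,\theta\).

Choose a dense Zariski open subset \(U\subseteq S\) such that \(B\coloneqq\psi^{-1}(U)\to U\) is a finite \'etale Galois cover with group \(G\). Over \(U\), the pushforward is the transfer map of this cover. Hence, on \(B\),
\[
\psi^*\psi_*\alpha=\sum_{\gamma\in G}\gamma^*\alpha=\sum_{\gamma\in G}[\gamma e]\wedge[\gamma e]=\cl(q).
\]
Therefore \(\cl(q)\in H^2(B,\R)\,\theta\).
\end{proof}

\begin{thm}\label{thm:galois}
Every nonzero \(\Gal(\overline K/K)\)-stable subspace \(E\subseteq A(\overline K)\otimes\R\) has dimension at least \(n\).
\end{thm}

\begin{proof}
Choose \(0\ne e\in E\) and a finite Galois extension \(M/K\) with \(e\in A(M)\otimes\R\). The tensor \(q\) of Proposition~\ref{prop:trace} lies in \(\Sym^2E\). It is nonzero, because it is a sum of squares of nonzero vectors in a real vector space. By Proposition~\ref{prop:rank}, its rank is at least \(n\). Hence \(\dim E\ge n\).
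\end{proof}

\subsection{Proof of the main theorem}
It remains to treat torsion points.

\begin{lemma}\label{lem:torsion}
Let \(x\in A(\overline K)\) be a torsion point such that \(\ell x\) has order \(m\). Then \([K(x):K]\ge m^{2g-1}\).
\end{lemma}

\begin{proof}
Identify the torsion subgroup with \(\Q^{2g}/\Z^{2g}\). The Galois orbit of \(x\) is its orbit under the monodromy group \(\Gamma(\ell)\). For \(v\in\Z^{2g}\), the transvection \(y\mapsto y+\ell\langle y,v\rangle v\) belongs to \(\Gamma(\ell)\). The symplectic form is unimodular, so \(v\mapsto\langle\ell x,v\rangle\) maps \((\Z/m)^{2g}\) onto \(\frac1m\Z/\Z\). There are \(m^{2g-1}\) classes \(v\) with image \(1/m\), and the corresponding transvections send \(x\) to the pairwise distinct points \(x+v/m\).
\end{proof}

\begin{thm}\label{thm:main}
If \(L/K\) is a field extension of degree at most \(n\), then \(A(L)=A[\ell]\).
\end{thm}

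\begin{proof}
Let \(x\in A(L)\), and let \(x_1,\dots,x_k\) be its conjugates over \(K\), so that \(k\le n\). Their sum lies in \(A(K)\), and is therefore torsion by Silverberg's theorem. Hence their span in \(A(\overline K)\otimes\R\) is a Galois-stable subspace of dimension at most \(k-1<n\). By Theorem~\ref{thm:galois}, this span is zero. Thus \(x\) is torsion. Since \(2^{2g-1}>n\), Lemma~\ref{lem:torsion} gives \(\ell x=0\). The reverse inclusion holds by the definition of a level structure.
\end{proof}

\begin{corollary}\label{cor:consequences}
The following hold.
\begin{enumerate}
\item The zero section is the only irreducible rational multisection of degree at most \(n/2\) of the Kummer fibration over the coarse moduli space of \(g\)-dimensional principally polarized abelian varieties.
\item If \([L:K]<n/2\), then every point of \(A\) over the maximal abelian extension of \(L\) is torsion.
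\end{enumerate}
\end{corollary}

\begin{proof}
For (i), pull the multisection back to \(S\) and lift it to \(\cA\). This gives points of \(A\) of degree at most \(n\), which are killed by \(\ell\) by Theorem~\ref{thm:main}. Taking \(\ell=3\) and \(\ell=4\) shows that the multisection is zero.

For (ii), suppose that \(A(M)\otimes\C\ne0\) for a finite abelian extension \(M/L\). Then this space contains a common eigenvector of \(\Gal(M/L)\). The conjugates of this vector over \(K\) span a complex space of dimension at most \([L:K]\). Their real and imaginary parts span a nonzero Galois-stable subspace of \(A(\overline K)\otimes\R\) of dimension at most \(2[L:K]<n\). This contradicts Theorem~\ref{thm:galois}.
\end{proof}

\subsection{Upper bounds}\label{subsec:upper}
\begin{prop}\label{prop:upper}
One has \(d(g,\ell)\le4^g\,g!\). If \(\ell\) is even, then \(d(3,\ell)=2\).
\end{prop}

\begin{proof}
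The restriction of the Poincar\'e bundle to the diagonal is a line bundle on \(A\) whose class is twice the polarization. Its square is very ample of degree \(4^gg!\). A general linear projection gives a finite \(K\)-morphism \(A\to\mathbb P^g_K\) of this degree. The fibers over the \(K\)-points contain infinitely many points of degree at most \(4^gg!\). By Lemma~\ref{lem:torsion}, only finitely many of them are torsion. This proves the first assertion.

Now let \(g=3\) and let \(\ell\) be even. Over \(\overline K\), the polarized variety \(A\) is the Jacobian of a smooth plane quartic \(C\), and the identification is unique up to sign. The group \(\Gamma(\ell)\) fixes every theta characteristic. Choose an odd one, and let \(p,p'\in C\) be the points of contact of the corresponding bitangent. Then \(\{\pm(p-p')\}\subseteq A(\overline K)\) is Galois-stable, so \(p-p'\) has degree at most \(2\).

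We check that \(p-p'\) is not torsion. The triples \((C,p,p')\), with \(C\) a smooth plane quartic and \(2p+2p'\) a line section, form an irreducible variety. Indeed, they form an open subset of a projective bundle over the variety of lines with two ordered points. If \(p-p'\) were torsion at the generic point, it would define a section of a finite \'etale group scheme over this variety. This section vanishes at a hyperflex, where \(p=p'\), so it would vanish identically. That is impossible, since \(p\ne p'\) in general. Hence \(d(3,\ell)\le2\), and Theorem~\ref{thm:main} gives equality.
\end{proof}

\end{document}
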